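# Capping the rates: a short proof of the star ordering of exponential order statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved that the $k$th order statistic of independent exponential variables with arbitrary rates dominates, in the star order, that of a sample with equal rates. We give a one-page proof that uses only calculus and a weak form of Newton's inequality. It shows more: if all rates are capped at a level $\theta$, the $k$th order statistic increases in the star order as $\theta$ increases. We also give self-contained proofs of the consequences for the hazard rate order, the dispersive order and general spacings.

## 1. Introduction

Fix $1\le k\le n$. Let $X_1,\dots,X_n$ be independent exponential variables with rates $\lambda_1,\dots,\lambda_n>0$, and let $Y_1,\dots,Y_n$ be independent exponential variables with a common rate $\gamma>0$. Write $X_{k:n}$ and $Y_{k:n}$ for the $k$th smallest values. The words "increasing" and "decreasing" are used in the weak sense.

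Let $U,V$ be positive random variables with positive continuous densities on $(0,\infty)$ and quantile functions $Q_U,Q_V$. The star, dispersive, usual stochastic and hazard rate orders are defined as follows:

- $U\le_* V$ if $Q_V/Q_U$ is increasing on $(0,1)$;
- $U\le_{\rm disp}V$ if $Q_V-Q_U$ is increasing on $(0,1)$;
- $U\le_{\rm st}V$ if $Q_U\le Q_V$;
- $U\le_{\rm hr}V$ if the hazard rate of $U$ is everywhere at least that of $V$.

The star order is unaffected by rescaling either variable.

**Theorem 1 (Yu [11]).** *For all $1\le k\le n$ and all positive rates, $Y_{k:n}\le_* X_{k:n}$.*

### Previous work

Kochar and Xu proved the case $k=n$, even in the stronger convex transform order [4]. They also proved the case in which the $\lambda_i$ take only two values [5]. Xu and Balakrishnan [9] conjectured the general statement, and Da, Xu and Balakrishnan [2] obtained the weaker Lorenz ordering.

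Bon and Păltănea [1] determined the values of $\gamma$ for which $Y_{k:n}\le_{\rm st}X_{k:n}$. Using Theorem 1, Yu showed that the same condition characterizes $\le_{\rm hr}$ and $\le_{\rm disp}$. This extended results for $k=n$ [3] and $k=2$ [6], and settled a conjecture from [6].

Yu's proof is the only earlier proof of Theorem 1 that I know. It is an induction on $k$ that tracks the crossing points of distribution functions. It uses:

- a mixture representation of order statistics [7];
- a closure property of the star order under mixtures [9];
- the variation-diminishing property of totally positive kernels;
- a majorization inequality for weighted sums of gamma variables;
- a unique-crossing theorem for such sums [10], itself proved by a second induction on crossing points.

### What is new

We prove Theorem 1 with none of these tools, no induction and no analysis of crossing points. The argument gives the following stronger statement, which compares two heterogeneous samples and is, to my knowledge, new.

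**Theorem 2.** *For $\theta>0$, let $T_\theta$ be the $k$th order statistic of independent exponential variables with rates $\min(\lambda_1,\theta),\dots,\min(\lambda_n,\theta)$. Then $T_a\le_*T_b$ whenever $0<a\le b$.*

Theorem 1 is the case $a=\min_i\lambda_i$, $b=\max_i\lambda_i$. Indeed, $T_a$ is then distributed as $(\gamma/a)Y_{k:n}$, and $T_b$ as $X_{k:n}$.

We differentiate the logarithm of a quantile with respect to a parameter. This device is due to Saunders and Moran [8], and Kochar and Xu [5] used it for samples with two distinct rates. The new ingredients are a path along which only the largest rates move, and the lemma below, which handles a largest rate whatever the other rates are.

Section 2 contains the entire proof of Theorems 1 and 2. Section 3 derives the remaining results of [11].

## 2. Proof of Theorems 1 and 2

Let $s_j$ denote the $j$th elementary symmetric polynomial. As usual, $s_0=1$, and $s_j=0$ if $j<0$ or if $j$ exceeds the number of variables. We use two classical facts, whose proofs we include.

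**(A)** *If $0<a\le b$, then $(e^{at}-1)/(e^{bt}-1)$ is decreasing in $t>0$.*

Its logarithmic derivative is $(\psi(at)-\psi(bt))/t$, where $\psi(y)=y/(1-e^{-y})=1/\int_0^1e^{-yv}\,dv$ is increasing.

**(B)** *For $1\le j\le d+1$, the ratio $s_j/s_{j-1}$ in $d$ positive variables is increasing in each variable.*

Single out a variable $z$, and let bars denote polynomials in the other variables. The ratio is $(\bar s_j+z\bar s_{j-1})/(\bar s_{j-1}+z\bar s_{j-2})$, so its derivative has the sign of $\bar s_{j-1}^{\,2}-\bar s_j\bar s_{j-2}$. This is nonnegative, a weak form of Newton's inequality. Indeed, if a monomial occurring in either product has exactly $2p$ variables to the first power, then its coefficients in the two products are $\binom{2p}{p}\ge\binom{2p}{p+1}$.

### The key lemma

Let $E_1,\dots,E_n$ be independent exponential variables with rate $1$. For $x\in(0,\infty)^n$, put
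$$H(x)=\Pr(E_j\le x_j\text{ for at least }k\text{ indices }j).$$
The $k$th order statistic of a sample with rate vector $\mu$ then has distribution function $t\mapsto H(t\mu)$.

Let $M_i$ count the indices $j\ne i$ with $E_j\le x_j$. Then $H(x)=\Pr(M_i\ge k)+(1-e^{-x_i})\Pr(M_i=k-1)$. Hence the partial derivatives $H_i=\partial H/\partial x_i$ are
$$H_i(x)=e^{-x_i}\Pr(M_i=k-1)=e^{-(x_1+\dots+x_n)}\,s_{k-1}\big(e^{x_j}-1:\ j\ne i\big)>0.\tag{1}$$

**Lemma.** *Let $\mu\in(0,\infty)^n$ satisfy $\mu_n=\max_j\mu_j$. Then, for every $i$, the ratio $H_i(t\mu)/H_n(t\mu)$ is increasing in $t>0$.*

*Proof.* The ratio equals $1$ if $k=1$ or $i=n$, so assume $k\ge2$ and $i<n$. Put
$$z_j=\frac{e^{t\mu_j}-1}{e^{t\mu_n}-1}\in(0,1],\qquad \rho=\frac{s_{k-1}(z_j:\ j\ne i,n)}{s_{k-2}(z_j:\ j\ne i,n)}\ge0 .$$
The last denominator is positive because $0\le k-2\le n-2$. By (1), the homogeneity of $s_{k-1}$, and $z_n=1$,
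$$\frac{H_n(t\mu)}{H_i(t\mu)}=\frac{s_{k-1}(z_j:\ j\ne n)}{s_{k-1}(z_j:\ j\ne i)}=\frac{\rho+z_i}{\rho+1}=1-\frac{1-z_i}{1+\rho}.\tag{2}$$
As $t$ increases, every $z_j$ decreases by (A), and therefore $\rho$ decreases by (B). So (2) decreases. ∎

### Proof of Theorem 2

Relabel so that $\lambda_n$ is the largest rate, and put $\mu_i=\min(\lambda_i,\theta)$. Then $\mu_n=\max_j\mu_j$ for every $\theta$. For $u\in(0,1)$, the $u$-quantile $Q=Q_\theta(u)$ of $T_\theta$ is determined by
$$H(Q\mu)=u.\tag{3}$$
By (1) and the implicit function theorem, $Q$ is a smooth function of $\mu$. It is therefore continuous and piecewise smooth in $\theta$.

Fix $\theta\notin\{\lambda_1,\dots,\lambda_n\}$, and let $c$ be the number of indices with $\lambda_i>\theta$. For these indices, $d\mu_i/d\theta=1$ and $\mu_i=\mu_n$, so $H_i(Q\mu)=H_n(Q\mu)$. For the other indices, $d\mu_i/d\theta=0$. Differentiating (3) gives
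$$\frac{\partial Q}{\partial\theta}\sum_{i=1}^n\mu_iH_i(Q\mu)+c\,Q\,H_n(Q\mu)=0,$$
that is,
$$\frac{\partial}{\partial\theta}\log Q_\theta(u)=-c\left(\sum_{i=1}^n\mu_i\,\frac{H_i(Q\mu)}{H_n(Q\mu)}\right)^{-1}.\tag{4}$$
The quantile $Q$ increases with $u$. By the Lemma, so does the positive sum in (4), and hence so does the right side of (4). Integrating over $a\le\theta\le b$ shows that $\log\big(Q_b(u)/Q_a(u)\big)$ is increasing in $u$. Thus $T_a\le_*T_b$. ∎

## 3. Hazard rates, dispersion and spacings

We treat order statistics and spacings together by setting $X_{0:n}=Y_{0:n}=0$. Fix $0\le m<k\le n$ and put
$$U=Y_{k:n}-Y_{m:n},\qquad V=X_{k:n}-X_{m:n},\qquad \ell=k-m,\qquad N=n-m.$$
Let $\Lambda=\sum_i\lambda_i$. For an ordered $m$-tuple $r=(r_1,\dots,r_m)$ of distinct indices, let
$$p_r=\prod_{j=1}^m\frac{\lambda_{r_j}}{\Lambda-\lambda_{r_1}-\dots-\lambda_{r_{j-1}}}.$$
This is the probability that the $m$ smallest observations are $X_{r_1},\dots,X_{r_m}$, in that order. For $m=0$ there is one empty tuple, with $p_r=1$. Define $\gamma_0>0$ by
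$$\binom N\ell\gamma_0^{\,\ell}=\sum_r p_r\,s_\ell(\lambda_i:\ i\notin r).\tag{5}$$

**Theorem 3 (Yu [11]).** *We have $U\le_*V$. Moreover, each of the relations $U\le_{\rm st}V$, $U\le_{\rm hr}V$ and $U\le_{\rm disp}V$ is equivalent to $\gamma\ge\gamma_0$.*

For $m=0$, the number $\gamma_0=\big(s_k(\lambda)/\binom nk\big)^{1/k}$ is the Bon–Păltănea threshold, and the equivalences contain Theorem 1 of [11]. For $m\ge1$, the statement is Corollary 1 and Proposition 1 of [11]. The deduction follows the outline in [9, 11], with every step proved directly.

*Proof.* Let $G$ be the distribution function of the $\ell$th order statistic of $N$ independent exponential variables with rate $1$. Its density $g$ is proportional to $(1-e^{-y})^{\ell-1}e^{-(N-\ell+1)y}$, so
$$\frac{g'(y)}{g(y)}=\frac{\ell-1}{e^y-1}-(N-\ell+1).$$
Both $g'(y)/g(y)$ and $yg'(y)/g(y)$ are therefore decreasing. This has two consequences.

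- The hazard rate $h=g/(1-G)$ is increasing, since $1/h(y)=\int_0^\infty \big(g(y+v)/g(y)\big)\,dv$ and the integrand decreases in $y$.
- The function $J$ on $(0,1)$ defined by $J(G(y))=yg(y)$ is concave, since $J'(G(y))=1+yg'(y)/g(y)$.

By lack of memory, $U$ has distribution function $G(\gamma t)$, and $V$ has distribution function $F=\sum_rp_rF_r$. Here $F_r$ is the distribution function of the $\ell$th order statistic of the $N$ variables $(X_i:i\notin r)$. Let $f$ and $f_r$ be the corresponding densities.

*Star order.* Put $\varphi=G^{-1}\circ F$, so that $f=g(\varphi)\varphi'$. The relation $G\le_*F$ says that $\varphi(t)/t$ is decreasing. Hence
$$G\le_*F\iff t\varphi'(t)\le\varphi(t)\ \text{ for all }t>0\iff tf(t)\le J(F(t))\ \text{ for all }t>0.\tag{6}$$
The same criterion applies to each $F_r$, and $G\le_*F_r$ by Theorem 1. Jensen's inequality gives
$$tf(t)=\sum_rp_r\,tf_r(t)\le\sum_rp_rJ(F_r(t))\le J(F(t)).$$
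Thus $U\le_*V$.

*The other orders.* Near zero we have $G(y)\sim\binom N\ell y^\ell$ and $F_r(t)\sim s_\ell(\lambda_i:i\notin r)\,t^\ell$. By (5), it follows that $\varphi(t)/t\to\gamma_0$ as $t\downarrow0$. Together with (6), this gives
$$\varphi'(t)\le\frac{\varphi(t)}{t}\le\gamma_0\qquad(t>0).\tag{7}$$

Suppose $\gamma\ge\gamma_0$. At the level $u=F(t)$ we have $Q_V(u)-Q_U(u)=t-\varphi(t)/\gamma$, which is increasing by (7). So $U\le_{\rm disp}V$. Also by (7), the hazard rate of $V$ satisfies
$$\varphi'(t)\,h(\varphi(t))\le\gamma\, h(\gamma t),$$
and the right side is the hazard rate of $U$. So $U\le_{\rm hr}V$.

Either of these relations implies $U\le_{\rm st}V$. For the first, note that both quantile functions tend to $0$ as $u\downarrow0$. For the second, integrate the hazard rates.

Finally, $U\le_{\rm st}V$ says that $\varphi(t)\le\gamma t$ for all $t>0$. Dividing by $t$ and letting $t\downarrow0$ gives $\gamma\ge\gamma_0$. ∎

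## 4. Two remarks

**The meaning of the proof.** The term $\mu_iH_i(t\mu)$ is the density for the $k$th failure to occur at time $t$ and to be that of component $i$. So (4) can be written as
$$-\frac{\partial\log Q_\theta(u)}{\partial\log\theta}=\Pr\big(\text{the $k$th failure is that of a capped component}\ \big|\ T_\theta=Q_\theta(u)\big).$$
By the Lemma, the later the $k$th failure occurs, the less likely it is to come from a component with the largest rate. Raising the cap therefore shrinks low quantiles proportionally more than high ones, which is the star ordering.

**Other scale families.** Section 2 does not use lack of memory. Suppose the $E_i$ are instead independent positive variables with a common distribution function $B$ whose density is positive and continuous on $(0,\infty)$. Let $w=B/(1-B)$ be the odds and $h_B$ the hazard rate. Then (1) becomes
$$H_i(x)=h_B(x_i)\;s_{k-1}\big(w(x_j):j\ne i\big)\prod_{j=1}^n\big(1-B(x_j)\big).$$
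With $z_j=w(t\mu_j)/w(t\mu_n)$, the expression (2) for $H_n/H_i$ is just multiplied by $h_B(t\mu_n)/h_B(t\mu_i)$. The same proof therefore gives Theorem 2 for the variables $E_i/\min(\lambda_i,\theta)$, provided that
$$\frac{w(at)}{w(bt)}\quad\text{and}\quad\frac{h_B(bt)}{h_B(at)}\quad\text{are decreasing in $t$ whenever }0<a\le b.$$
For example, these conditions hold for every log-logistic distribution, where $w(x)=x^\alpha$ and $h_B(x)=\alpha x^{\alpha-1}/(1+x^\alpha)$ with $\alpha>0$.
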